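# A first-moment proof that unions of determinantal hypertrees are coboundary expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros proved that the union of a large constant number $k$ of independent $d$-dimensional determinantal hypertrees is a coboundary expander with high probability. We give a short proof using Markov's inequality and union bounds. It needs no local-to-global theorem, no analysis of links and no induction on the dimension. It works for $k\ge 50(d+1)$, whereas the previous bound was at least doubly exponential in $d$. A separate argument shows that linear growth in $d$ is necessary.

## 1. Introduction

Fix $d\ge1$. A *hypertree* is a $d$-dimensional complex $T$ on $[n]$ with complete $(d-1)$-skeleton, exactly $\binom{n-1}{d}$ faces of dimension $d$, and finite $H_{d-1}(T;\mathbb Z)$. All homology and cohomology is reduced. The *determinantal hypertree* takes the value $T$ with probability proportional to $|H_{d-1}(T;\mathbb Z)|^2$ [K, L]. Let $K=K_{n,d,k}$ be the union of $k$ independent determinantal hypertrees, and let $K(d)$ be its set of $d$-faces.

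We identify an $\mathbb F_2$-cochain with its support. The norm of an $i$-cochain $A$ is

$$\|A\|=\sum_{\sigma\in A}\frac{|\{\tau\in K(d):\sigma\subseteq\tau\}|}{\binom{d+1}{i+1}\,|K(d)|}.$$

Write $C^i$ and $B^i$ for the spaces of $i$-cochains and $i$-coboundaries of $K$, and $\delta_K$ for its coboundary map. The coboundary expansion of $K$ is

$$\mathfrak h(K)=\min_{0\le i\le d-1}\ \min_{f\in C^i\setminus B^i}\ \frac{\|\delta_K f\|}{\min_{A\in f+B^i}\|A\|}.$$

### Previous results

Mészáros [M1, Theorem 1] proved that there are $k_d$ and $\zeta_d>0$ such that $\mathbb P(\mathfrak h(K)\ge\zeta_d)\to1$ for every fixed $k\ge k_d$. The case $d=1$ is due to Goyal, Rademacher and Vempala [GRV]. Vander Werf [V] had proved spectral expansion for $k$ of order $\log n$.

To my knowledge, [M1] contains the only previous proof for general $d$. It rests on the local-to-global theorem of Evra and Kaufman [EK]. To apply that theorem, it introduces a larger family of random complexes closed under taking links, proves skeleton expansion for this family, and inducts on $d$. Large cochains need a further argument. The resulting $k_d$ is at least doubly exponential in $d$. Mészáros asks for the smallest possible $k_d$ and suggests that $k_d=2$ should work.

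### What is new

The main contribution is a direct, elementary proof of the full theorem, with explicit constants.

**Theorem 1.** *For all fixed $d\ge1$ and $k\ge50(d+1)$,*

$$\lim_{n\to\infty}\mathbb P\left(\mathfrak h(K_{n,d,k})\ge\frac1{8(d+1)}\right)=1.$$

The proof occupies Sections 2 and 3. Beyond textbook facts, it quotes only that the measure is determinantal.

The order of growth of $k$ in Theorem 1 is optimal.

**Proposition 2.** *If $d\ge2$ and $1\le k\le(d+3)/5$, then $\liminf_{n\to\infty}\mathbb P(\mathfrak h(K_{n,d,k})=0)>0$.*

Thus the smallest admissible $k_d$ is $\Theta(d)$, and $k_d=2$ fails for every $d\ge7$. Proposition 2 is proved in Section 4 and is not used for Theorem 1.

### The idea and its sources

A fixed minimal $(d-1)$-cochain of size $m$ fails to expand with probability at most $e^{-km/4}$. There are too many cochains for a plain union bound. However, it suffices to consider cochains that are connected through $d$-faces of $K$. Each connecting face can be chosen in $O(n)$ ways and is present with probability $O(k/n)$, so the powers of $n$ cancel. One exponential moment bounds the probability that the connecting faces are present and that expansion fails. It also handles the random weights in the norm.

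Union bounds over minimal cochains go back to Linial, Meshulam and Wallach [LM, MW]. Counting supports that are connected through the random complex is the "traversability" method of Cooley, Del Giudice, Kang and Sprüssel [CDKS], who used it to prove vanishing of cohomology. Mészáros [M3] uses a similar decomposition and tree count for small cocycles of one 2-dimensional hypertree. Lemma 3 is a standard consequence of log-concavity; compare [AJKPV]. Proposition 2 extends the pentagon obstruction of [M2], which is the case $d=2$, $k=1$.

## 2. Three elementary lemmas

Fix $d$ and $k$, let $n$ be large, and put

$$q=d+1,\qquad p=kq/n<1.$$

Logarithms are natural, and "whp" means with probability tending to 1. A *facet* is any $q$-subset of $[n]$, whether or not it is in $K$. A *ridge* is a $d$-subset of $[n]$. Let $N(\tau)$ be the number of the $k$ hypertrees that contain the facet $\tau$. Unrestricted sums and products over $\tau$ run over all facets.

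Every ridge $\sigma$ lies in a $d$-face of every hypertree. Otherwise the boundary of any facet containing $\sigma$ would have infinite order in homology. Hence

$$\sum_{\tau\supset\sigma}N(\tau)\ge k\qquad\text{for every ridge }\sigma. \tag{1}$$

We identify a determinantal hypertree $T$ with its set of $d$-faces. That $T$ is determinantal means the following [K; L, Proposition 3.1]. Let $\Pi$ be the orthogonal projection onto the real $d$-coboundaries of the full simplex on $[n]$; it has rank $\binom{n-1}d$. For every set $S$ of facets,

$$\mathbb P(S\subseteq T)=\det\Pi_S, \tag{2}$$

where $\Pi_S$ is the principal submatrix indexed by $S$. By symmetry, $\Pi_{\tau\tau}=\mathbb P(\tau\in T)=\binom{n-1}{d}/\binom nq=q/n$.

**Lemma 3.** *For all positive numbers $x_\tau$,*

$$\mathbb E\prod_\tau x_\tau^{N(\tau)}\le\exp\Big(p\sum_\tau(x_\tau-1)\Big).$$

*Proof.* Write $\Pi=UU^{\mathsf T}$ with $U^{\mathsf T}U=I$, and let $X=\operatorname{diag}(x_\tau)$. For $|S|=\binom{n-1}d$, equation (2) says that $\mathbb P(T=S)$ is the square of the maximal minor of $U$ with row set $S$. Apply the Cauchy–Binet formula, and then $\lambda\le e^{\lambda-1}$ to each eigenvalue of the positive definite matrix $U^{\mathsf T}XU$:

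$$\mathbb E\prod_{\tau\in T}x_\tau=\det(U^{\mathsf T}XU)\le\exp\operatorname{tr}\big(U^{\mathsf T}(X-I)U\big)=\exp\Big(\frac qn\sum_\tau(x_\tau-1)\Big).$$

Now take the $k$th power. ∎

The rest of the proof of Theorem 1 uses nothing about the law of $N$ except (1) and Lemma 3.

**Lemma 4.** *Whp, every $V\subseteq[n]$ with $|V|\le d+\log n$ satisfies $\sum_{\tau\subseteq V}N(\tau)\le2|V|$. In particular, whp $N(\tau)\le2q$ for all $\tau$.*

*Proof.* Let $v=|V|\ge1$. Take $x_\tau=1/(pv^q)\ge1$ for $\tau\subseteq V$, and $x_\tau=1$ otherwise. By Lemma 3 and Markov's inequality, $V$ violates the bound with probability at most $e\,(pv^q)^{2v}$. The total failure probability is therefore at most

$$e\sum_{v\ge1}\big(np^2(d+\log n)^{2q}\big)^v=o(1).\qquad∎$$

Let $\delta$ denote the coboundary map of the full simplex on $[n]$. For $1\le s\le d$, call a family $A$ of $s$-subsets *minimal* if $|A|\le|A+\delta B|$ for every family $B$ of $(s-1)$-subsets. Minimality refers to cardinality, so it does not depend on $K$. The next lemma is well known [LM, MW, G].

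**Lemma 5.** *If $A$ is minimal, then so is every $A'\subseteq A$, and $(s+1)|\delta A|\ge n|A|$.*

*Proof.* The first claim follows from $|A|\le|A+\delta B|\le|A'+\delta B|+|A\setminus A'|$.

For a vertex $v$, put $A_v=\{\sigma\setminus\{v\}:v\in\sigma\in A\}$. By the definition of $\delta$,

$$A+\delta A_v=\{\sigma: v\notin\sigma,\ \sigma\cup\{v\}\in\delta A\}.$$

So at least $|A|$ members of $\delta A$ contain $v$. Sum over $v$. ∎

## 3. Proof of Theorem 1

Let $k\ge50q$, and let $A$ be a family of $s$-subsets, where $1\le s\le d$. For each facet $\tau$, define:

- $a_\tau$, the fraction of the $s$-subsets of $\tau$ that belong to $A$;
- $b_\tau$, the fraction of the $(s+1)$-subsets of $\tau$ that belong to $\delta A$.

Then $\|A\|$ and $\|\delta_KA\|$ are the averages of $a_\tau$ and $b_\tau$ over $\tau\in K(d)$. Call $A$ *bad* if

$$Z(A):=\sum_\tau N(\tau)\Big(\frac{a_\tau}4-b_\tau\Big)>0.$$

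**It suffices to show that whp no minimal family is bad.** Indeed, if $A$ is not bad and the event of Lemma 4 holds, then

$$\sum_{\tau\in K(d)}a_\tau\le\sum_\tau N(\tau)a_\tau\le4\sum_\tau N(\tau)b_\tau\le8q\sum_{\tau\in K(d)}b_\tau,$$

so $\|A\|\le8q\|\delta_KA\|$. Since $K$ has complete $(d-1)$-skeleton, every coset $f+B^{s-1}$ contains a minimal family $A$, and $\delta_KA=\delta_Kf$. This gives $\mathfrak h(K)\ge1/(8q)$.

**Lemma 6.** *For every fixed minimal family $A$ of $s$-subsets and every fixed set $F$ of facets,*

$$\mathbb P\big(A\text{ is bad and }F\subseteq K\big)\le(e^2p)^{|F|}\,e^{-\mu},\qquad\text{where }\ \mu=\frac{k|A|}4\cdot\frac{\binom{n-1}d}{\binom{n-1}s}.$$

*Proof.* Let $\bar a$ and $\bar b$ be the averages of $a_\tau$ and $b_\tau$ over all facets. By Lemma 5,

$$\bar b=\frac{|\delta A|}{\binom n{s+1}}\ge\frac{|A|}{\binom{n-1}s}\ge\frac{|A|}{\binom ns}=\bar a.$$

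Put $y_\tau=2^{a_\tau/4-b_\tau}$. By convexity, $y_\tau\le(1+a_\tau/4)(1-b_\tau/2)\le1+a_\tau/4-b_\tau/2$. Since $p\binom nq=k\binom{n-1}d$, we get

$$p\sum_\tau(y_\tau-1)\le k\binom{n-1}d\Big(\frac{\bar a}4-\frac{\bar b}2\Big)\le-\mu.$$

Now let $x_\tau=y_\tau/p$ for $\tau\in F$, and $x_\tau=y_\tau$ otherwise. As $y_\tau\le2$, we have $p\sum_\tau(x_\tau-1)\le2|F|-\mu$. If $A$ is bad and $F\subseteq K$, then

$$\prod_\tau x_\tau^{N(\tau)}\ge2^{Z(A)}p^{-|F|}\ge p^{-|F|}.$$

Lemma 3 and Markov's inequality give the claim. ∎

### Lower dimensions: $s<d$

Here $\binom{n-1}d/\binom{n-1}s\ge(n-d)/d$, and there are at most $n^{dm}$ families of size $m$. By Lemma 6 with $F=\emptyset$, the probability that some minimal family of $s$-subsets is bad is at most

$$\sum_{m\ge1}\big(n^de^{-k(n-d)/(4d)}\big)^m=o(1).$$

### Top dimension: $s=d$

Join two ridges of $A$ if their union belongs to $K(d)$. All members of $A$ inside a given $\tau\in K(d)$ lie in one component of this graph. Hence $Z(A)$ is the sum of $Z$ over the components. If $A$ is minimal and bad, then some component is bad, and it is minimal by Lemma 5. So we need only exclude *connected* minimal bad families $A$. Put $m=|A|$.

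**Small families: $m\le\log n$.** Assume the event of Lemma 4. Let $V$ be the union of the members of $A$. By connectedness, $|V|\le d+m-1$.

A facet $\tau$ contains exactly $qa_\tau$ members of $A$, and $qa_\tau\le\min(m,q)$. By (1),

$$W:=\sum_\tau N(\tau)\,qa_\tau\ge km.$$

By Lemma 4, the facets inside $V$ contribute at most

$$2(m+q)\min(m,q)\le4qm\le W/2$$

to this sum. Any other facet contains at most one member of $A$, and so has $b_\tau=qa_\tau$. Thus $\sum_\tau N(\tau)b_\tau\ge W/2$, and $Z(A)\le W/(4q)-W/2<0$. So $A$ is not bad.

**Large families: $m>\log n$.** Take a spanning tree of the graph on $A$. Let $F\subseteq K(d)$ be the set of unions $\sigma\cup\sigma'$ over its edges $\sigma\sigma'$, and put $r=|F|$. Then:

1. $r\ge1$ and $m>\max(r,\log n)$;
2. $F$ is connected in the graph on all facets in which two facets are adjacent when they share a ridge;
3. every member of $A$ lies in a member of $F$.

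These three conditions do not involve $K$. We count the pairs $(A,F)$ that satisfy them for a given $r$.

By condition 2, $F$ can be specified by a rooted plane tree on $r$ nodes (at most $4^r$ choices), a facet for the root (at most $n^q$ choices), and, for each other node, a facet adjacent to that of its parent (at most $qn$ choices each). By condition 3, there are then at most $2^{qr}$ choices for $A$.

For each such pair with $A$ minimal, Lemma 6 and condition 1 give

$$\mathbb P(A\text{ is bad and }F\subseteq K)\le(e^2p)^re^{-km/4}\le(e^2p)^re^{-kr/8}n^{-k/8}.$$

Since $np=kq$, the probability that there is a large connected minimal bad family is at most

$$n^{q-k/8}\sum_{r\ge1}\theta^r,\qquad\text{where }\ \theta=4e^2q^22^q\,ke^{-k/8}.$$

For $k\ge50q$ we have $\theta\le200e^2q^32^qe^{-25q/4}$. This bound is decreasing for $q\ge2$ and is less than $1/2$ at $q=2$. So the probability is at most $n^{q-k/8}=o(1)$. This proves Theorem 1. ∎

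## 4. Linear growth is necessary

We now prove Proposition 2. Implicit constants may depend on $d$ and $k$, and juxtaposition denotes union.

A *pentagon* consists of a $(d-2)$-set $\rho$ and five further distinct vertices $v_j$, $j\in\mathbb Z/5$. Let $V$ be the set of these $d+3$ vertices, and put

$$A=\{\rho v_jv_{j+1}\}_j,\qquad F=\{\rho v_jv_{j+1}v_{j+2}\}_j,$$

$$D=\delta A=\{\rho v_jv_{j+1}u:\ j\in\mathbb Z/5,\ \ u\notin V\text{ or }u=v_{j+3}\}.$$

Since $D\neq\emptyset$, the cochain $A$ is not a coboundary. Therefore $K\cap D=\emptyset$ implies $\mathfrak h(K)=0$.

In the next two claims, $T$ is a single determinantal hypertree. Cochains are now real and alternating, with vertices ordered as written and a fixed order on $\rho$.

**Claim A.** *If $T\cap D=\emptyset$, then $F\subseteq T$.*

*Proof.* Otherwise we may assume by symmetry that $\rho v_4v_0v_1\notin T$. Define $f(\rho v_jv_{j+1})=(-1)^j$ for $j=0,\dots,4$, and $f=0$ outside $A$. Then $\delta f$ is nonzero and is supported on $D\cup\{\rho v_4v_0v_1\}$. So $f$ is a real cocycle of $T$ that is not a coboundary. This contradicts the finiteness of $H_{d-1}(T;\mathbb Z)$. ∎

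**Claim B.** $\mathbb P(T\cap D=\emptyset)=\Omega(n^{-5})$.

*Proof.* By (2) and inclusion–exclusion, the probability equals $\det(I-\Pi_D)$. The standard identity $\delta\delta^{\mathsf T}+\delta^{\mathsf T}\delta=nI$ on the full simplex gives $\Pi=\delta\delta^{\mathsf T}/n$. Hence, in the Euclidean norm,

$$\langle g,\Pi g\rangle=\|\delta^{\mathsf T}g\|_2^2/n,\qquad\langle g,(I-\Pi)g\rangle=\|\delta g\|_2^2/n.$$

Let $g$ be supported on $D$. A ridge $\sigma\notin A$ lies in at most five members of $D$, since each is the union of $\sigma$ with a member of $A$. So if $\delta^{\mathsf T}g$ vanishes on the five members of $A$, Cauchy–Schwarz gives $\|\delta^{\mathsf T}g\|_2^2\le5q\|g\|_2^2$. By the min–max principle, at most five eigenvalues of $\Pi_D$ exceed $5q/n$.

Next take any $g$ supported on $D$, and write $g_j(u)=g(\rho v_jv_{j+1}u)$. For $u\notin V$,

$$\delta g(\rho v_jv_{j+1}v_{j+2}u)=\pm\big(g_j(u)+g_{j+1}(u)\big),$$

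$$\delta g(\rho v_jv_{j+1}v_{j+3}u)=\pm\big(g_j(u)-g_j(v_{j+3})\big).$$

The map $(z_j)\mapsto(z_j+z_{j+1})$ is invertible on $\mathbb R^5$, because 5 is odd. The first identity therefore gives $\sum_{u\notin V}\sum_jg_j(u)^2=O(\|\delta g\|_2^2)$. The second, applied with one fixed $u$, then gives $\sum_jg_j(v_{j+3})^2=O(\|\delta g\|_2^2)$. Thus $\|g\|_2^2=O(\|\delta g\|_2^2)$, and every eigenvalue of $I-\Pi_D$ is $\Omega(1/n)$.

Since $|D|\le5n$, we conclude that

$$\det(I-\Pi_D)\ge\Omega(n^{-5})\,(1-5q/n)^{5n}=\Omega(n^{-5}).\qquad∎$$

*Proof of Proposition 2.* Let $Y$ count the pentagons with $K\cap D=\emptyset$. By Claim B and independence, $\mathbb EY=\Omega(n^{d+3-5k})$.

Consider two pentagons with $|F\cap F'|=t$, where $0\le t\le5$. By Claim A, (2) and Hadamard's inequality, both are counted with probability at most

$$\mathbb P(F\cup F'\subseteq T)^k\le(q/n)^{k(10-t)}.$$

If $t\ge1$, any $t$ members of $F$ cover at least $d-2+t$ vertices, and $d-2+t\ge t(d+3)/5\ge kt$. So for every $t$ there are $O(n^{2(d+3)-kt})$ such pairs. It follows that

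$$\mathbb EY^2=O(n^{2(d+3)-10k})=O\big((\mathbb EY)^2\big).$$

By Cauchy–Schwarz, $\mathbb P(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2=\Omega(1)$. ∎

## References

[AJKPV] N. Anari, V. Jain, F. Koehler, H. T. Pham, T.-D. Vuong, *Entropic independence I: Modified log-Sobolev inequalities for fractionally log-concave distributions and high-temperature Ising models*, arXiv:2106.04105.

[CDKS] O. Cooley, N. Del Giudice, M. Kang, P. Sprüssel, *Vanishing of cohomology groups of random simplicial complexes*, arXiv:1806.04566.

[EK] S. Evra, T. Kaufman, *Bounded degree cosystolic expanders of every dimension*, STOC 2016; arXiv:1510.00839.

[G] M. Gromov, *Singularities, expanders and topology of maps. Part 2*, Geom. Funct. Anal. 20 (2010), 416–526.

[GRV] N. Goyal, L. Rademacher, S. Vempala, *Expanders via random spanning trees*, SODA 2009.

[K] G. Kalai, *Enumeration of $\mathbb Q$-acyclic simplicial complexes*, Israel J. Math. 45 (1983), 337–351.

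[L] R. Lyons, *Random complexes and $\ell^2$-Betti numbers*, J. Topol. Anal. 1 (2009), 153–175.

[LM] N. Linial, R. Meshulam, *Homological connectivity of random 2-complexes*, Combinatorica 26 (2006), 475–487.

[M1] A. Mészáros, *Coboundary expansion for the union of determinantal hypertrees*, arXiv:2311.17897.

[M2] A. Mészáros, *The 2-torsion of determinantal hypertrees is not Cohen–Lenstra*, arXiv:2404.02308.

[M3] A. Mészáros, *Cocycles of determinantal hypertrees with small support*, arXiv:2608.22255.

[MW] R. Meshulam, N. Wallach, *Homological connectivity of random $k$-dimensional complexes*, Random Structures Algorithms 34 (2009), 408–417.

[V] A. Vander Werf, *Simplex links in determinantal hypertrees*, J. Appl. Comput. Topol. (2024).
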